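\documentclass{article}
\usepackage{amsmath,euscript}
\usepackage{amsthm}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\rEW}{\boldsymbol{\varrho}_p(\EuScript E_N,\EuScript W_N^\sigma)}
\newcommand{\rWE}{\boldsymbol{\varrho}_p(\EuScript W_N^\sigma,\EuScript E_N)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Distance between Arbitrarily Rearranged Walsh and
  Trigonometric Systems in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We show that, for $1\le p\le\infty$, a linear map which sends $N$
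  consecutive exponentials to any $N$ distinct Walsh functions has
  distortion at least $\frac14N^{|1/2-1/p|/3}$ in $L_p$. Power growth
  for general rearrangements was known only with an unspecified
  exponent. The underlying combinatorial quantity of Hinrichs and
  Wenzel is shown to be at most $6.35^n$ for all rearrangements, and
  eventually larger than $6.158^n$ for a suitable one. The construction
  disproves both of their combinatorial conjectures. It also gives the
  lower bound $1.7924$ for the sum-difference exponent of Katz and Tao.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The exponentials and the Walsh functions each form a group under
multiplication. Squaring is injective on the first group and constant
on the second. The norm of $L_2$ does not notice this difference, but
the other $L_p$-norms do. Young \cite{young} proved that the
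Walsh-Paley system is not equivalent to the trigonometric system in
$L_p$ if $p\ne2$, and Wojtaszczyk \cite{woj} proved that the
equivalence constants of the initial segments grow like a power of
their length.

Hinrichs and Wenzel \cite{hw} reduced the problem for other orderings
to a counting problem, and obtained non-equivalence for linear and
piecewise linear rearrangements and for certain perturbations. Sanders
\cite{sanders-char} then proved non-equivalence for all rearrangements.
His Corollary~3.2 states that, for $1\le p<2$, an injective linear map
from $L_p(\Z_2^n)$ to $L_p(\mathbb T)$ taking characters to characters
has norm at least $\exp(cn(2-p))$. The constant $c>0$ comes from the
Balog-Szemer\'edi-Gowers theorem and Pl\"unnecke's inequality and is
not specified. The purpose of this note is to give an explicit exponent
for all rearrangements, and to estimate the extremal value in the
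counting problem closely from both sides.

Let $e_k(s)=\exp(2\pi iks)$, and let $r_0,r_1,\dots$ be the Rademacher
functions on $[0,1)$, with values $\pm1$. If $k\in\N$ has the binary
digits $k_0,k_1,\dots$, then $w_k=\prod_i r_i^{k_i}$. Thus
$w_kw_l=w_{k\oplus l}$, where $\oplus$ is binary addition without
carries. We write $[N]=\{0,\dots,N-1\}$ and $\Z_m=\Z/m\Z$. For a
permutation $\sigma$ of $\N$, the sets studied in \cite{hw} are
\begin{align*}
  A_n^\sigma&=\{(k,l,m)\in[2^n]^3: k+l-m\in[2^n],\
  \sigma(k)\oplus\sigma(l)\oplus\sigma(m)=\sigma(k+l-m)\},\\
  B_n^\sigma&=\{(k,l)\in[2^n]^2: k+l\in[2^n],\
  \sigma(k)\oplus\sigma(l)=\sigma(k+l)\}.
\end{align*}
Trivially $\#A_n^\sigma\le8^n$, and by \cite[Theorem~5.4]{hw} one has
$\#A_n^\sigma\le6^n$ if $\sigma$ is linear with respect to $\oplus$. In
their final remarks, Hinrichs and Wenzel conjecture that the identity
maximizes $\#A_n^\sigma$, which would give the bound $6^n$ for all
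$\sigma$. They also conjecture that always $\#B_n^\sigma\le3^n$.

We prove that, for large $n$,
\[ n^{-43}\Big(\frac{32}{\sqrt{27}}\Big)^n\le\max_\sigma\#A_n^\sigma
   \le 2^{8n/3}
   \qquad\mbox{and}\qquad
   \max_\sigma\#B_n^\sigma\ge n^{-43}\big(\sqrt{12}\big)^n .
\]
Here $32/\sqrt{27}=6.158\ldots$, $2^{8/3}=6.349\ldots$ and
$\sqrt{12}=3.464\ldots$, so both conjectures are false. A weighted form
of the upper bound shows that the map $e_k\mapsto w_{\sigma(k)}$,
$k\in[N]$, has distortion at least
\[ \tfrac14\,N^{\frac13\left|\frac12-\frac1p\right|} \]
in $L_p$, for all $\sigma$, all $N$ and all $1\le p\le\infty$. By
distortion we mean the product of the norms of the map and its inverse.

The paper is arranged as follows. Section~2 fixes the notation and
collects the facts about translations and duality that are needed. In
Section~3 the equivalence constants are estimated from below in terms
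of one constant in an $L_4$-inequality. This follows the averaging
method of \cite{hw}. We insert Fej\'er weights in order to obtain
absolute constants and to cover $p=1$ and $p=\infty$ without
logarithmic losses.

Section~4 contains the $L_4$-inequality and the main result,
Theorem~\ref{main}. The only property of the graph of $\sigma$ that we
use is the one isolated by Sanders \cite{sanders-hom,sanders-char}:
the elements $2y-z$, with $y$ and $z$ in the graph, are all different.
We feed it directly into the eigenvalue method of Shkredov
\cite{shkredov1,shkredov2}, and so avoid passing to a subset with small
sumset.

In Section~5 we construct a rearrangement for which $A_n^\sigma$ and
$B_n^\sigma$ are large. The same construction applies to a question of
Lovett on approximate homomorphisms and to the sum-difference problem
of Katz and Tao.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

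\section{Translations and duality}

Throughout Sections 2--4, let $N\ge1$ and let $\sigma:[N]\to\N$ be
injective. Sums over $k$ extend over $[N]$. For $\xi\in\mathbb C^N$,
with Euclidean norm $\|\xi\|_2$, put
\[ E\xi=\sum_k\xi_ke_k\qquad\mbox{and}\qquad
   W\xi=\sum_k\xi_kw_{\sigma(k)}.
\]
As in \cite{hw}, we write
\[ \rEW=\max_{\xi\ne0}\frac{\|E\xi\|_p}{\|W\xi\|_p}
   \qquad\mbox{and}\qquad
   \rWE=\max_{\xi\ne0}\frac{\|W\xi\|_p}{\|E\xi\|_p}.
\]
Both numbers are at least $1$, and their product is the distortion.

For fixed $s,t\in[0,1)$ we have
\begin{equation}\label{transl}
  \Big\|\sum_k\xi_ke_k(s)e_k\Big\|_p=\|E\xi\|_p,\qquad
  \Big\|\sum_k\xi_kw_{\sigma(k)}(t)w_{\sigma(k)}\Big\|_p=\|W\xi\|_p.
\end{equation}
The first equality is translation invariance. The second holds because
the sequences $(r_i)$ and $(r_i(t)r_i)$ have the same joint
distribution.

Let $\sprod fg=\int_0^1f\overline g$, and let $p'$ be the exponent
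conjugate to $p$.

\begin{lemma}\label{dual}
  Let $1\le p\le\infty$, let $f_k,g_k$ be bounded functions and let
  $\lambda_k$ be real numbers. If
  $\|\sum_k\lambda_k\sprod f{f_k}g_k\|_p\le c\|f\|_p$ for all bounded
  $f$, then $\|\sum_k\lambda_k\sprod g{g_k}f_k\|_{p'}\le c\|g\|_{p'}$
  for all bounded $g$.
\end{lemma}

\begin{proof}
  We have
  \[ \Big|\Big\langle f,\sum_k\lambda_k\sprod g{g_k}f_k\Big\rangle\Big|
    =\Big|\Big\langle\sum_k\lambda_k\sprod f{f_k}g_k,g\Big\rangle\Big|
    \le c\|f\|_p\|g\|_{p'}.
  \]
  Take the supremum over all bounded $f$ with $\|f\|_p\le1$.
\end{proof}

Our test function is a shifted Fej\'er kernel. Let $m=\lceil N/2\rceil$.
Since $2m-2\le N-1$, the equation
\[ E\phi=\frac1m(e_0+\dots+e_{m-1})^2 \]
defines a vector $\phi\in\mathbb R^N$ with nonnegative entries. We write
$\phi^2$ for $(\phi_k^2)_k$.

\begin{lemma}\label{fejer}
  We have $\|\phi\|_2\ge\sqrt N/2$ and $\|\phi^2\|_2\ge\sqrt N/4$. For
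  $1\le p\le\infty$ and bounded $f$,
  \[ \|E\phi\|_p\le N^{1-1/p}\qquad\mbox{and}\qquad
     \Big\|\sum_k\phi_k\sprod f{e_k}e_k\Big\|_p\le\|f\|_p.
  \]
\end{lemma}

\begin{proof}
  Since $\sum_k\phi_k=m\ge N/2$, the Cauchy-Schwarz inequality gives
  $\|\phi\|_2\ge\sqrt N/2$, and then
  $\|\phi^2\|_2\ge\|\phi\|_2^2/\sqrt N\ge\sqrt N/4$. The third
  inequality follows from $\|E\phi\|_1=1$ and
  $\|E\phi\|_\infty=m\le N$. The sum in the last inequality is the
  convolution of $f$ with $E\phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The weighted key functions}

The two systems are compared by means of the functions
\[ F_\xi(s,t)=\sum_k\xi_ke_k(s)w_{\sigma(k)}(t) \]
on the unit square. For $\xi=\mathbf 1=(1,\dots,1)$ these are the key
functions of \cite{hw}. Let $Q=Q_N^\sigma$ be the least constant such
that
\[ \|F_\xi\|_4^4\le Q\|\xi\|_2^4\qquad\mbox{for all }\xi\in\mathbb C^N.
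\]
Given $p\in[1,\infty]$, we abbreviate $a=|1/2-1/p|$. This number is the
same for $p$ and $p'$.

\begin{lemma}\label{holder}
  If $2\le p\le4$ then $\|F_\xi\|_p\le Q^a\|\xi\|_2$. If $1\le p\le2$
  then $\|F_\xi\|_p\ge Q^{-a}\|\xi\|_2$.
\end{lemma}

\begin{proof}
  We may assume that $\|F_\xi\|_2=\|\xi\|_2=1$. In the first case,
  $1/p=(1-\theta)/2+\theta/4$ with $\theta=4a$, and H\"older's
  inequality gives $\|F_\xi\|_p\le Q^{\theta/4}$. In the second case,
  $1/2=(1-\theta)/p+\theta/4$ with $\theta/(1-\theta)=4a$, and it gives
  $1\le\|F_\xi\|_p^{1-\theta}Q^{\theta/4}$.
\end{proof}

\begin{proposition}\label{reduction}
  Let $1\le p\le\infty$ and $D=(N/Q)^a$.
  \begin{enumerate}
  \item[(i)] If $p\le2$ then $\rWE\ge D/2$.
  \item[(ii)] If $2\le p\le4$ then $\rEW\ge D/2$.
  \item[(iii)] For every $p$ we have $\rEW\,\rWE\ge D/4$.
  \item[(iv)] If $N$ is a power of two and $\sigma[N]=[N]$, then each
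    of the two factors in (iii) is at least $D/2$, for every $p$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $\alpha=\rEW$, $\beta=\rWE$, $q=\min(p,p')$ and
  $L=N^{1-1/q}=N^{1/2-a}$. Lemmas~\ref{fejer} and~\ref{holder} yield
  \begin{equation}\label{tests}
    \|E\phi\|_q\le L,\quad \|F_{\mathbf 1}\|_q\ge DL,\quad
    \|F_\phi\|_q\ge DL/2,\quad \|F_{\phi^2}\|_q\ge DL/4.
  \end{equation}

  (i) Apply the definition of $\beta$ to the coefficients
  $\phi_ke_k(s)$. By (\ref{transl}) this gives
  $\|F_\phi(s,\cdot)\|_p\le\beta\|E\phi\|_p$ for all $s$. Hence
  $\|F_\phi\|_p\le\beta\|E\phi\|_p$. Since $p=q$, the claim follows from
  (\ref{tests}).

  (ii) The same coefficients give $\|E\phi\|_p\le\alpha\|F_\phi\|_p$. By
  H\"older's inequality and Lemma~\ref{holder},
  \[ \|\phi\|_2^2\le\|E\phi\|_p\|E\phi\|_q\le\alpha Q^a\|\phi\|_2L. \]
  Now use $\|\phi\|_2\ge\sqrt N/2$.

  (iii) For $p\le2$ this follows from (i) and $\alpha\ge1$. Let $p>2$
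  and fix $t$. Passing to the Walsh system, using (\ref{transl}) and
  passing back, we obtain
  \[ \Big\|\sum_k\phi_kw_{\sigma(k)}(t)\sprod f{e_k}e_k\Big\|_p
     \le\alpha\beta\Big\|\sum_k\phi_k\sprod f{e_k}e_k\Big\|_p
     \le\alpha\beta\|f\|_p.
  \]
  Lemma~\ref{dual} with $g=E\phi$ shows that
  $\|F_{\phi^2}(\cdot,t)\|_q\le\alpha\beta L$. As this holds for all
  $t$, we have $\|F_{\phi^2}\|_q\le\alpha\beta L$, and (\ref{tests})
  applies.

  (iv) Now $W\mathbf 1$ is $N$ times the indicator function of
  $[0,1/N)$, so that $\|W\mathbf 1\|_q=L$. If $p\le2$, the coefficients
  $w_{\sigma(k)}(t)$ and (\ref{transl}) give
  $\|F_{\mathbf 1}\|_q\le\alpha L$. Thus $\alpha\ge D$, and $\beta$ is
  covered by (i).

  Let $p>2$. The orthogonal projection onto the span of
  $w_0,\dots,w_{N-1}$ is a conditional expectation, hence a contraction
  in $L_p$. Together with Lemma~\ref{fejer}, this shows that
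  \[ \Big\|\sum_k\sprod f{w_{\sigma(k)}}e_k\Big\|_p\le\alpha\|f\|_p,
     \qquad
     \Big\|\sum_k\phi_k\sprod f{e_k}w_{\sigma(k)}\Big\|_p
     \le\beta\|f\|_p.
  \]
  Apply Lemma~\ref{dual} to the first inequality with
  $g=\sum_k\phi_ke_k(s)e_k$, and to the second with
  $g=\sum_kw_{\sigma(k)}(t)w_{\sigma(k)}$. In both cases
  $\|g\|_q\le L$. We get $\|F_\phi(s,\cdot)\|_q\le\alpha L$ and
  $\|F_\phi(\cdot,t)\|_q\le\beta L$ for all $s$ and $t$. So
  $\|F_\phi\|_q\le\min(\alpha,\beta)L$, and (\ref{tests}) applies once
  more.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The fourth moment}

It remains to improve on the trivial estimate $Q\le N$. For a finite
subset $S$ of an abelian group, let
\begin{align*}
  T_3(S)&=\{(x_1,x_2,x_3)\in S^3:x_1+x_2=x_3\},\\
  T_4(S)&=\{(x_1,x_2,x_3,x_4)\in S^4:x_1+x_2=x_3+x_4\}.
\end{align*}
We regard the graph $\Gamma_\sigma=\{(k,\sigma(k)):k\in[N]\}$ as a
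subset of the group $\Z\times(\N,\oplus)$, and a vector
$\xi\in\mathbb C^N$ as a function on $\Gamma_\sigma$. Expanding
$F_\xi^2\overline{F_\xi}^{\,2}$ and using orthogonality in both
variables, as in \cite[Lemma~4.1]{hw}, we find
\begin{equation}\label{fourth}
  \|F_\xi\|_4^4=\sum_{T_4(\Gamma_\sigma)}
  \xi(x_1)\xi(x_2)\overline{\xi(x_3)}\,\overline{\xi(x_4)}.
\end{equation}
If $N=2^n$, then $\#T_4(\Gamma_\sigma)=\#A_n^\sigma$ and
$\#T_3(\Gamma_\sigma)=\#B_n^\sigma$.

The following observation is due to Sanders
\cite{sanders-hom,sanders-char}, up to a sign.

\begin{lemma}\label{dilate}
  The map $(y,z)\mapsto2y-z$ is injective on
  $\Gamma_\sigma\times\Gamma_\sigma$.
\end{lemma}

\begin{proof}
  We have $2(k,\sigma(k))-(l,\sigma(l))=(2k-l,\sigma(l))$. The second
  coordinate determines $l$, and then the first determines $k$.
\end{proof}

The next theorem is proved by estimating a trace in two ways. The lower
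estimate is the basic step of Shkredov's eigenvalue method
\cite{shkredov1,shkredov2}. The hypothesis enters in the upper estimate.

\begin{theorem}\label{energy}
  Let $S$ be a subset with $N$ elements of an abelian group $G$, and
  suppose that $(y,z)\mapsto2y-z$ is injective on $S\times S$. Then
  every function $\xi:S\to[0,\infty)$ satisfies
  \[ \sum_{T_4(S)}\xi(x_1)\xi(x_2)\xi(x_3)\xi(x_4)
     \le N^{2/3}\Big(\sum_{x\in S}\xi(x)^2\Big)^2.
  \]
  In particular, $\#T_4(S)\le N^{8/3}$.
\end{theorem}

\begin{proof}
  Assume that $\sum_x\xi(x)^2=1$, extend $\xi$ by zero to $G$, and
  denote the left hand side by $J$. The function
  \[ g(h)=\sum_{b\in G}\xi(b)\xi(b+h) \]
  is even, nonnegative and finitely supported, and
  \begin{equation}\label{J}
    J=\sum_{h\in G}g(h)^2=\sum_{x,y\in S}g(x-y)\xi(x)\xi(y).
  \end{equation}
  Consider the matrix $M=(g(x-y))_{x,y\in S}$. It is positive
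  semidefinite, because $g(x-y)=\sum_b\xi(b+x)\xi(b+y)$. By (\ref{J})
  its largest eigenvalue is at least $J$. Therefore
  \begin{equation}\label{lower}
    J^3\le\tr M^3=\sum_{x,y,z\in S}g(x-y)g(y-z)g(z-x).
  \end{equation}

  We sort the triples in this sum according to the value of $v=x+y-z$.
  Since $y-z=v-x$ and $x-z=v-y$, we get
  \[ \tr M^3=\sum_{v\in G}\ \sum_{(x,y)\in S_v}g(x-y)g(v-x)g(v-y), \]
  where $S_v=\{(x,y)\in S^2:x+y-v\in S\}$.

  For fixed $v$, the map $(x,y)\mapsto x-y$ is injective on $S_v$.
  Indeed, with $z=x+y-v\in S$ we have
  \[ v-(x-y)=2y-z. \]
  So $x-y$ determines $y$ by hypothesis, and then also $x$. It follows
  that $\sum_{(x,y)\in S_v}g(x-y)^2\le J$. By the Cauchy-Schwarz
  inequality,
  \begin{align*}
    \sum_{(x,y)\in S_v}g(x-y)g(v-x)g(v-y)
    &\le J^{1/2}\Big(\sum_{x,y\in S}g(v-x)^2g(v-y)^2\Big)^{1/2}\\
    &=J^{1/2}\sum_{x\in S}g(v-x)^2.
  \end{align*}
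  Summation over $v$ gives $\tr M^3\le NJ^{3/2}$. Comparing with
  (\ref{lower}), we obtain $J\le N^{2/3}$. The last assertion is the
  case of a constant function $\xi$.
\end{proof}

Applying the theorem to $|\xi|$, and using (\ref{fourth}) and
Lemma~\ref{dilate}, we arrive at the following bounds.

\begin{corollary}\label{upper}
  For every injective $\sigma:[N]\to\N$ we have
  $Q_N^\sigma\le N^{2/3}$. For every permutation $\sigma$ of $\N$ and
  every $n$ we have $\#A_n^\sigma\le2^{8n/3}$.
\end{corollary}

Thus $D\ge N^{a/3}$ in Proposition~\ref{reduction}, which proves our
main result.

\begin{theorem}\label{main}
  Let $N\ge1$, let $\sigma:[N]\to\N$ be injective, let
  $1\le p\le\infty$, and put $a=|1/2-1/p|$. Then
  \[ \rEW\,\rWE\ge\tfrac14N^{a/3}. \]
  Moreover,
  \begin{align*}
    \rWE&\ge\tfrac12N^{a/3}\qquad\mbox{if }1\le p\le2,\\
    \rEW&\ge\tfrac12N^{a/3}\qquad\mbox{if }2\le p\le4.
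  \end{align*}
  If $N$ is a power of two and $\sigma$ permutes $[N]$, then both of
  these inequalities hold for all $p\in[1,\infty]$, so the distortion is
  at least $\frac14N^{2a/3}$.
\end{theorem}

\begin{remark}
  Neither of the two constants can exceed $N^a$. Indeed, by H\"older's
  inequality $\|E\xi\|_p$ and $\|W\xi\|_p$ both lie between $\|\xi\|_2$
  and $N^a\|\xi\|_2$ if $p\ge2$, and between $N^{-a}\|\xi\|_2$ and
  $\|\xi\|_2$ if $p\le2$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A rearrangement with many additive relations}

The relations counted by $A_d^\sigma$ and $B_d^\sigma$ for the
Walsh-Paley order come from the cube $\{0,1\}^d\subseteq\Z^d$. This set
is mapped injectively by reduction modulo $2$, and also by a
homomorphism to $\Z$ whose values on the set fill a short interval. We
shall obtain more relations by replacing the cube with the points of a
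random sublattice in a Euclidean ball. Put
\[ \gamma_3=\frac{\sqrt3}2,\qquad\gamma_4=\frac4{\sqrt{27}},\qquad
   \mu_j=2^{j-1}\gamma_j\quad(j=3,4),
\]
so that $\mu_3=\sqrt{12}$ and $\mu_4=32/\sqrt{27}$. The dimension $d$ is
always assumed to exceed a sufficiently large absolute constant.

\subsection{Lattice points in a ball}

Let $\Omega=\{x\in\Z^d:|x|\le d^2\}$, where $|\cdot|$ is the Euclidean
norm, and let $V=\#\Omega$. Call a tuple of points of $\Omega$
\emph{separated} if its entries are pairwise incongruent modulo
$2\Z^d$. The rate $\gamma_4$ for the number of additive quadruples in a
ball is known, see Shao \cite{shao} and Long \cite{long}. We include a
proof of the estimate in the form that we need.

\begin{lemma}\label{ball}
  Each residue class modulo $2\Z^d$ contains at most $2^{1-d}V$ points
  of $\Omega$. For $j=3,4$, the set $T_j(\Omega)$ contains at least
  $\gamma_j^dV^{j-1}/(20d^2)$ separated tuples.
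\end{lemma}

\begin{proof}
  Let $\kappa_d$ be the volume of the unit ball, $R=d^2$ and
  $R'=R-\sqrt d$. Placing a unit cube around each lattice point, we see
  that the ball of radius $r>\sqrt d$ about the origin contains between
  $\kappa_d(r-\sqrt d)^d$ and $\kappa_d(r+\sqrt d)^d$ lattice points.
  Since $d^{3/2}/R\to0$, the numbers $V$, $\kappa_dR'^d$ and
  $\kappa_d(R+\sqrt d)^d$ agree up to factors $1+o(1)$. The cubes of
  side $2$ around the points of $\Omega$ in one residue class do not
  overlap and lie in the ball of radius $R+\sqrt d$. This gives the first
  assertion.

  Let $t\in\{1,2/\sqrt3\}$. There are $(1+o(1))t^dV$ points $h\in\Z^d$
  with $|h|\le tR'$. For such $h$ we estimate
  \[ \nu(h)=\#\{x\in\Omega:x+h\in\Omega\}. \]
  The unit cubes around the points counted here cover the convex set
  \[ \{x\in\mathbb R^d:|x|\le R',\ |x+h|\le R'\}. \]
  Choose a line through $0$ and $h$. The convex set contains the
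  $(d-1)$-dimensional ball with centre $-h/2$ and radius
  $(1-t^2/4)^{1/2}R'$ perpendicular to this line. It also contains the
  two points of the line at distance $(1-t/2)R'$ from $-h/2$. So it
  contains the double cone which they span, and
  \[ \nu(h)\ge\frac2d\,\kappa_{d-1}R'^d\Big(1-\frac t2\Big)
     \Big(1-\frac{t^2}4\Big)^{(d-1)/2}
     \ge\frac V{3d}\Big(1-\frac{t^2}4\Big)^{d/2}.
  \]
  Here we used $2\kappa_{d-1}\ge\kappa_d$ and $1-t/2>2/5$. The choices
  $t=1$ and $t=2/\sqrt3$ give, respectively,
  \[ \#T_3(\Omega)=\sum_{h\in\Omega}\nu(h)\ge\frac{\gamma_3^dV^2}{4d},
     \qquad
     \#T_4(\Omega)=\sum_{h\in\Z^d}\nu(h)^2\ge\frac{\gamma_4^dV^3}{10d^2}.
  \]
  Any $j-1$ entries of a tuple in $T_j(\Omega)$ determine the remaining
  one. By the first assertion, at most $6\cdot2^{1-d}V^{j-1}$ of these
  tuples are not separated. Since $\gamma_j>1/2$, the lemma follows.
\end{proof}

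\subsection{Random sublattices}

We now cut $\Omega$ down to at most $2^d$ points. Averaging over
sublattices is the idea behind the Minkowski-Hlawka theorem, and random
linear hashing followed by the deletion of collisions is familiar from
\cite{cw}. The point here is that the density of the sublattice is
matched to the number of residue classes modulo $2$. By Bertrand's
postulate, we can fix primes $P$ and $q$ with
\[ 2^{d-1}<P<2^d\qquad\mbox{and}\qquad 2d^2<q<4d^2. \]
Reduction modulo either prime is injective on $\Omega$.

\begin{proposition}\label{random}
  For each $j\in\{3,4\}$ there are a set $X\subseteq\Z^d$ and a
  homomorphism $u:\Z^d\to\Z_P$ such that both $u$ and reduction modulo
  $2$ are injective on $X$, and
  \[ \#T_j(X)\ge d^{-41}\mu_j^d. \]
\end{proposition}

\begin{proof}
  Since $V>2^d$, there is an integer $m\ge1$ with
  \begin{equation}\label{density}
    2^d/q<Vq^{-m}\le2^d.
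  \end{equation}
  Choose homomorphisms $\psi:\Z^d\to\Z_q^m$ and $u:\Z^d\to\Z_P$
  uniformly at random, and mark each point of $\Omega$ with probability
  $\theta=q^{-4}$. All these choices are made independently. Let $Y$ be
  the set of marked points $y$ with $\psi(y)=0$. We say that two
  different points \emph{collide} if they are congruent modulo $2$ or
  have the same image under $u$. Let $X$ consist of those points of $Y$
  which collide with no other point of $Y$. Then $X$ has the two
  injectivity properties.

  Fix a separated tuple $(x_1,\dots,x_j)\in T_j(\Omega)$, and let $H$ be
  the event that all its entries belong to $Y$. Modulo $q$, the entries
  span a subspace $U$ of $\Z_q^d$ of dimension at most $j-1$. Hence
  \[ \mathbb P(H)=\theta^jq^{-m\dim U}\ge\theta^jq^{-m(j-1)}. \]

  Let $y\in\Omega\setminus\{x_1,\dots,x_j\}$. If the reduction of $y$
  lies in $U$, then $\mathbb P(y\in Y\mid H)=\theta$, and there are at
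  most $q^3$ such points. Otherwise $\psi(y)$ is still uniformly
  distributed given $H$, so that $\mathbb P(y\in Y\mid H)=\theta q^{-m}$.
  Moreover, $u$ is independent of $Y$, and it takes the same value at two
  given different points of $\Omega$ with probability $1/P$. Given $H$,
  the probability that a fixed entry $x_i$ collides with some point of
  $Y$ is therefore at most
  \[ \frac3P+\theta q^3+\theta q^{-m}\Big(2^{1-d}V+\frac VP\Big)
     \le\frac3P+\frac1q+\frac4{q^4}\le\frac18.
  \]
  The first term accounts for the other entries of the tuple, and in the
  last term we used Lemma~\ref{ball} and (\ref{density}).

  Consequently the tuple belongs to $T_j(X)$ with probability at least
  $\mathbb P(H)/2$. By Lemma~\ref{ball} and (\ref{density}), the
  expectation of $\#T_j(X)$ is at least
  \[ \frac{\theta^j\gamma_j^d(Vq^{-m})^{j-1}}{40d^2}
     \ge\frac{\mu_j^d}{40d^2q^{5j-1}}\ge d^{-41}\mu_j^d,
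  \]
  because $q^{5j-1}\le4^{19}d^{38}$. Some choice of $X$ and $u$ attains
  this value.
\end{proof}

\subsection{The permutation}

First we pass from $\Z_P$ to an interval of integers.

\begin{lemma}\label{finite}
  For each $j\in\{3,4\}$ there is a permutation $\tau=\tau_{j,d}$ of
  $[2^d]$ such that $\#T_j(\Gamma_\tau)\ge d^{-42}\mu_j^d$.
\end{lemma}

\begin{proof}
  Take $X$ and $u$ from Proposition~\ref{random}. Let $\bar u(x)\in[P]$
  represent $u(x)$, and let $v(x)\in[2^d]$ be the number whose binary
  digits are the coordinates of $x$ modulo $2$. Then
  $v(x+y)=v(x)\oplus v(y)$. Both $\bar u$ and $v$ map $X$ injectively
  into $[2^d]$, so there is a permutation $\tau$ of $[2^d]$ with
  $\tau(\bar u(x))=v(x)$ for $x\in X$. A tuple in $T_j(X)$ gives a tuple
  in $T_j(\Gamma_\tau)$ whenever its image under $\bar u$ satisfies the
  defining equation in $\Z$.

  Let $j=4$. On the pairs $(x_1,x_2)\in X^2$ with a prescribed sum, the
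  integer $\bar u(x_1)+\bar u(x_2)$ takes at most two values. If these
  are taken $b$ and $c$ times, then this sum contributes $(b+c)^2$
  tuples to $T_4(X)$. Of these, $b^2+c^2\ge(b+c)^2/2$ satisfy the
  equation in $\Z$. Thus $\#T_4(\Gamma_\tau)\ge\#T_4(X)/2$.

  Let $j=3$. At most one point of $X$ lies in the kernel of $u$, and it
  occurs in at most $3\cdot2^d$ tuples of $T_3(X)$. For every other
  tuple, $\bar u(x_1)+\bar u(x_2)-\bar u(x_3)$ equals $0$ or $P$. These
  two cases are interchanged if $u$ is replaced by $-u$. With the better
  choice of sign we get
  $\#T_3(\Gamma_\tau)\ge(\#T_3(X)-3\cdot2^d)/2$, which suffices since
  $\mu_3>2$.
\end{proof}

These finite permutations can be combined into a single rearrangement.

\begin{theorem}\label{counter}
  There is a permutation $\sigma$ of $\N$ with $\sigma[2^n]=[2^n]$ for
  all $n$ such that, for all sufficiently large $n$,
  \[ \#A_n^\sigma\ge n^{-43}\Big(\frac{32}{\sqrt{27}}\Big)^n
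     \qquad\mbox{and}\qquad
     \#B_n^\sigma\ge n^{-43}\big(\sqrt{12}\big)^n.
  \]
  In particular, $6^{-n}\#A_n^\sigma$ and $3^{-n}\#B_n^\sigma$ tend to
  infinity exponentially fast.
\end{theorem}

\begin{proof}
  For each sufficiently large multiple $d$ of $3$ and each $k\in[2^d]$,
  let
  \[ \sigma(i2^d+k)=
     \begin{cases}
       i2^d+\tau_{3,d}(k)&\mbox{if }i=1,2,3,\\
       i2^d+\tau_{4,d}(k)&\mbox{if }i=4,
     \end{cases}
  \]
  and let $\sigma$ fix all other numbers. The intervals $i2^d+[2^d]$
  used here are pairwise disjoint. Each is permuted by $\sigma$ and lies
  in a single block $2^n+[2^n]$. So $\sigma$ is a permutation which
  preserves all sets $[2^n]$.

  Given a large $n$, take the multiple $d$ of $3$ with
  $n-5\le d\le n-3$. If $k,l,k+l$ are the first coordinates of a tuple in
  $T_3(\Gamma_{\tau_{3,d}})$, then
  \[ \sigma(2^d+k)\oplus\sigma(2\cdot2^d+l)
     =3\cdot2^d+\tau_{3,d}(k+l)=\sigma(3\cdot2^d+k+l),
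  \]
  so $(2^d+k,2\cdot2^d+l)\in B_n^\sigma$. The graph of the restriction
  of $\sigma$ to $[2^n]$ also contains the translate of
  $\Gamma_{\tau_{4,d}}$ by $(2^{d+2},2^{d+2})$, and translation does not
  change $\#T_4$. By Lemma~\ref{finite}, we have
  $\#B_n^\sigma\ge n^{-42}\mu_3^{n-5}$ and
  $\#A_n^\sigma\ge n^{-42}\mu_4^{n-5}$. This implies the assertion for
  large $n$.
\end{proof}

\subsection{Two further consequences}

Lovett asked how often an injection $f$ from $\Z_2^d$ into a group of
odd prime order can satisfy $f(x+y)=f(x)+f(y)$, see
\cite{sanders-hom}. The bounds recorded there for the largest possible
proportion of pairs are $(3/4)^d$ from below and $O(2^{-d/11})$ from
above.

\begin{corollary}\label{lovett}
  For large $d$ and every prime $\ell>2^d$, the largest such proportion
  for an injection $f:\Z_2^d\to\Z_\ell$ lies between
  $d^{-42}(3/4)^{d/2}$ and $2^{-d/6}$.
\end{corollary}

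\begin{proof}
  For the lower bound, identify $\Z_2^d$ with $([2^d],\oplus)$ and
  reduce $\tau_{3,d}^{-1}$ modulo $\ell$. Conversely, the argument of
  Lemma~\ref{dilate} applies to the graph $S$ of any injection $f$,
  since $\ell$ is odd. With $N=2^d$, the Cauchy-Schwarz inequality and
  Theorem~\ref{energy} give $\#T_3(S)\le(N\,\#T_4(S))^{1/2}\le N^{11/6}$.
\end{proof}

The \emph{sum-difference exponent} is the infimum of all $\alpha$ with
the following property: if each of the functions $x$, $y$ and $x+y$
takes at most $N$ values on a set $Z\subseteq\Z^2$, then $x-y$ takes at
most $N^\alpha$ values on $Z$. Katz and Tao \cite{kt} proved that it is
at most $11/6$, and a recent preprint of Farnamfar \cite{farnamfar}
lowers this to $1.8263\ldots$. The best lower bound known to us is
$1.77898\ldots$, due to Lemm \cite{lemm} and improved in the eighth
decimal place in \cite{ggtw}.

\begin{corollary}\label{sumdiff}
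  The sum-difference exponent is at least
  $\log_2\sqrt{12}=1.79248\ldots$.
\end{corollary}

\begin{proof}
  Take $X$ from Proposition~\ref{random} with $j=3$, and let
  $Z=\{(x,y)\in X^2:x+y\in X\}$. Each of $x$, $y$ and $x+y$ takes at
  most $\#X\le2^d$ values on $Z$. Since $x-y\equiv x+y$ modulo $2$, the
  difference determines the point $x+y$ of $X$, and hence the pair
  $(x,y)$. So there are $\#Z\ge d^{-41}(\sqrt{12})^d$ differences. Now
  apply a homomorphism $\Z^d\to\Z$ which is injective on the finite set
  $X-X$, and let $d\to\infty$.
\end{proof}

\noindent{\bf Final remarks:} {\bf 1.} We have not determined the exact
growth of $\max_\sigma\#A_n^\sigma$. As a power of $N=2^n$, its exponent
is asymptotically between $2.6225$ and $8/3$. The number $\gamma_4$ is
the fourth power of the norm of the Fourier transform from
$L_{4/3}(\mathbb R)$ to $L_4(\mathbb R)$, see \cite{beckner}, so no other
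body in place of the ball has a larger proportion of additive
quadruples. One may ask whether $32/\sqrt{27}$ is the true rate.

{\bf 2.} For linear rearrangements, the bound $6^n$ of \cite{hw} remains
better than Corollary~\ref{upper}. Theorem~\ref{counter} shows that this
is unavoidable. It also shows that no general estimate of $Q_N^\sigma$
can raise the factor $1/3$ in the exponents of Theorem~\ref{main} beyond
$\log_2(\sqrt{27}/4)=0.3774\ldots$ by way of
Proposition~\ref{reduction}. It does not give upper bounds for the
equivalence constants themselves, and their optimal exponents remain
open.

{\bf 3.} The proof of Corollary~\ref{lovett} also gives
$\#B_n^\sigma\le2^{11n/6}$. This estimate and the upper bound in that
corollary can alternatively be deduced from the theorem of Katz and Tao,
because two points of the graph whose sum lies in the graph are
determined by their difference. In the same way, the bound stated in
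\cite{farnamfar} for arbitrary abelian groups replaces $11/6$ by
$1.8265$. For relations with three terms, the contribution of the
present note is thus the lower bound.

\end{document}
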